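\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
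\newcommand{\ov}{\overline}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{Frobenius traces of cyclic covers of prime degree:\\ a large sieve without automorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a prime and let $f_1,\dots,f_r\in\Z[t]$ have separable product. The equations $v^\ell=f_1^{k_1}\cdots f_r^{k_r}$ define a finite family of curves $\Cc_k$, which for $f_1=t$, $f_2=t+1$ consists of the quotients of the Fermat curve. In general their $L$-functions are not known to be automorphic. We prove unconditionally a large sieve inequality for the Frobenius traces of the $\Cc_k$ at the primes $p\leq x$. It saves the square root of the size of the family, and it remains valid when the family is fixed and $x\to\infty$. It follows that the first moment predicted by the generalized Sato-Tate Conjecture is correct, up to a small error, for almost all members of a large family. For hyperelliptic curves with rational Weierstrass points the error is exponentially small in the genus. The proof uses Arakelov theory in place of $L$-functions: a bias shared by many traces makes the graph of Frobenius negative against a divisor that is nef in characteristic zero.
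\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a curve $Y$ over $\Q$ and a prime $p$ of good reduction, let $\tau_p(Y):=(p+1-|Y(\F_p)|)/\sqrt p$ be the normalized Frobenius trace. The most basic prediction of the generalized Sato-Tate Conjecture (see \cite{Ser12}) is the vanishing of the first moment:
\begin{equation}\label{equation: first moment}
\lim_{x\to\infty}\frac1x\sum_{p\leq x}\tau_p(Y)\log p=0\,.
\end{equation}
The conjecture is known for abelian varieties with complex multiplication (see \cite{Joh17}) and for elliptic curves over totally real and CM fields (\cite{BGG11}, \cite{ACC23}). Potential automorphy gives (\ref{equation: first moment}) in genus $2$ \cite{BCGP21}, and it is being extended to special abelian varieties of higher dimension (see for example \cite{Pre26}). For a general curve of genus at least $3$, however, no continuation of the $L$-function to the edge of the critical strip is known, and (\ref{equation: first moment}) is open.

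Fit\'e, Gonz\'alez and Lario \cite{FGL16} reached curves of arbitrarily large genus by studying the cyclic covers of $\Pj^1$ of prime degree branched at three points. There the Frobenius eigenvalues are Jacobi sums, and Hecke's theorem applies. Here we allow any number of branch points, so that complex multiplication is lost. Let $\ell$ be a prime, and let $f_1,\dots,f_r\in\Z[t]$ be nonconstant polynomials whose product $f$ is separable, of degree $d$. For $k=(k_1:\dots:k_r)$ in $\Kk:=\Pj^{r-1}(\F_\ell)$, let $\Cc_k$ be the smooth projective curve with affine equation
$$
v^\ell=f_1(t)^{k_1}\cdots f_r(t)^{k_r}\,.
$$
Up to isomorphism it does not depend on the integers chosen to represent $k$. Write $\|f_i\|$ for the sum of the absolute values of the coefficients of $f_i$, and set
$$
M:=|\Kk|=\frac{\ell^r-1}{\ell-1}\,,\qquad h:=\log\big(\ell\, d\,\|f_1\|\cdots\|f_r\|\big)\,,\qquad \Delta:=\ell\operatorname{Res}(f,f')\,.
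$$
A dash on a sum over primes means that the divisors of $\Delta$ are omitted. Our main result is the following (see also its dual form, Theorem \ref{theorem: large sieve}).

\begin{theorem}\label{theorem: main}
For every $x\geq(d\ell^r)^5$ and all complex numbers $\gamma_p$ with $|\gamma_p|\leq1$,
$$
\frac1M\sum_{k\in\Kk}\Bigg|\frac1x\psum_{p\leq x}\gamma_p\,\tau_p(\Cc_k)\log p\Bigg|^2\ll d^2\Big(\frac hM\Big)^{1/2}\,.
$$
The implied constant is absolute.
\end{theorem}

The Weil bound gives $O(d^2)$. With $\gamma_p=1$, the theorem says that the mean in (\ref{equation: first moment}) is close to zero for almost all $k$, as soon as $M$ is large compared with $d^4h$. One may also take for $\gamma_p$ a normalized Artin character, or $p^{i\theta}$, or a bounded function of the Frobenius classes of any other variety.

The essential feature is that there is no upper bound on $x$. The classical averaged forms of the Sato-Tate law (see \cite{BZ09}, \cite{BS09}) rest on the equidistribution of the family modulo each $p\leq x$, so the family has to grow with $x$. The large sieve inequalities that do hold for a fixed family and $x\to\infty$, such as that of Duke and Kowalski \cite{DK00}, rest on Rankin-Selberg $L$-functions. The next statement illustrates the difference. For a finite set $I\subseteq\Z$, let $Y_I$ be the hyperelliptic curve $v^2=\prod_{a\in I}(t-a)$.

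\begin{theorem}\label{theorem: hyperelliptic}
Let $g\geq1$ and $H\geq4g+2$ be integers, and let $\mathcal I$ be the set of subsets of $\{1,\dots,H\}$ with $2g+1$ elements. For every $x\geq2^{30g+15}$ and all $\gamma_p$ with $|\gamma_p|\leq1$,
$$
\frac1{|\mathcal I|}\sum_{I\in\mathcal I}\Bigg|\frac1x\sum_{H<p\leq x}\gamma_p\,\tau_p(Y_I)\log p\Bigg|^2\ll\frac{g^3\sqrt{\log H}}{4^{g}}\,.
$$
\end{theorem}

In \S\ref{section: moments} we draw three further consequences of the large sieve. The traces of $\Cc_k$ and $\Cc_{k'}$ are nearly orthogonal for almost all pairs $(k,k')$. For almost all $k$, the mean in (\ref{equation: first moment}) is small on a set of $x$ of upper logarithmic density close to $1$. Finally, at any given point of the line $\Re(s)=3/2$, only $O(d^2\sqrt{hM})$ of the functions $L(\Cc_k,s)$ can continue meromorphically with a zero or a pole.

These results fall short of (\ref{equation: first moment}) for any individual curve. The bounds are small but not zero, and the exceptional $k$ may depend on $x$. We also obtain nothing on the higher moments of a single curve.

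Both theorems come from an inequality for arbitrary curves, proved in \S\ref{section: graphs}. Let $Y/\Q$ have genus $g\geq2$ and Jacobian $J$, and fix $\xi\in\Pic(Y)\otimes\Q$ of degree $1$. Write $\dagger$ for the Rosati involution, $F_p$ for the Frobenius endomorphism of $J$ modulo $p$, and $\hat h$ for the N\'eron-Tate height. For a nonzero $\kappa\in\End(J)\otimes\Q$, set
$$
u(\kappa):=\frac12\Tr(\kappa\kappa^\dagger)\,,\qquad
\lambda_p(\kappa):=\frac{\Tr(\kappa F_p^\dagger)}{\sqrt{p\,u(\kappa)}}\,,\qquad
\eta(\kappa):=\frac1{u(\kappa)}\liminf_{P\in Y(\Qbar)}\hat h\big(\kappa(P-\xi)\big)\,,
$$
where the lower limit is taken along the complements of finite sets.

\begin{theorem}\label{theorem: key}
Let $\eta:=\max(\eta(\kappa),\eta(1))$. For $x\geq g^4$ and $\lambda\geq10$, let $\mathcal P$ be the set of primes $x/2<p\leq x$ of good reduction for $Y$ such that $|\lambda_p(\kappa)|\geq\lambda$. Then
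$$
\sum_{p\in\mathcal P}\log p\ll\frac{g^2\eta}{\lambda^4}\,x\,.
$$
\end{theorem}

The Weil bound $|\lambda_p(\kappa)|\leq2\sqrt g$ is obtained by intersecting the graph of Frobenius with nef divisors on $Y\times Y$ (see \cite{Gro58}). In his work on the Mordell Conjecture, Vojta (\cite{Voj89}, \cite{Voj91}) discovered that many more divisors are nef in characteristic zero. If $|\lambda_p(\kappa)|\geq10$, then the graph of Frobenius at $p$ meets one of them negatively. Blowing up these graphs then raises an arithmetic self-intersection number, which is bounded above in terms of heights. We apply this to a single curve $\Cc$ that covers all the $\Cc_k$. A bias shared by many $\Cc_k$ adds up to a large value of $\lambda_p(\kappa)$ for a suitable $\kappa$, whereas $\eta$ is very small, as we show in \S\ref{section: small points}. Examples are given in \S\ref{section: examples}.

Several ideas are borrowed. Playing Frobenius congruences at many primes against a height goes back at least to Dobrowolski \cite{Dob79} (see also \cite{Bos01} and, for number fields, \cite{Ban26}). The arithmetic Siu inequality was applied to Vojta's divisor by Yuan \cite{Yua25}. Proposition \ref{proposition: volume} is a relative of the arithmetic Bogomolov inequality \cite{Mor94}, and its proof follows the proofs of the differentiability of the volume in \cite{BFJ09} and \cite{Che11}.

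\vskip 0.3truecm
\textbf{Notation and conventions.} All implied constants are absolute. Curves are smooth, projective and geometrically connected, except when we speak of irreducible curves on a surface. Line bundles have rational coefficients and are written additively, and $\equiv$ denotes numerical equivalence. Endomorphisms of abelian varieties over $\Q$ are defined over $\Q$, and $\Tr$ is the trace on the Tate module. Heights are absolute and logarithmic. On a Jacobian, $\Theta$ is the symmetric line bundle numerically equivalent to the theta divisor, and $\hat h$ is attached to $\Theta$.

\section{Preliminaries}\label{section: preliminaries}

This section introduces the curve $\Cc$, recalls what we need from Arakelov theory, and constructs the line bundles used in \S\ref{section: graphs}.

\subsection{Decomposing the Jacobian of a Kummer cover}

Let $\Cc$ be the curve with function field $\Q(t,y_1,\dots,y_r)$, where $y_i^\ell=f_i(t)$. The $f_i$ are independent modulo $\ell$th powers in $\Qbar(t)$, so over $\Qbar$ the map $t\colon\Cc\to\Pj^1$ is a connected Galois cover with group $G:=\mu_\ell^r$. Setting $v=\prod y_i^{k_i}$ defines a morphism $\pi_k\colon\Cc\to\Cc_k$ of degree $\ell^{r-1}$. Let $g(\Cc)$ and $g_k$ be the genera of $\Cc$ and $\Cc_k$, and put
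$$
e_k:=\ell^{1-r}\,\pi_k^*\pi_{k*}\in\End(\Jac(\Cc))\otimes\Q\,.
$$

\begin{proposition}\label{proposition: decomposition}
Let $p\nmid\Delta$ be a prime.
\begin{enumerate}[i)]
\item The curves $\Cc$ and $\Cc_k$ have good reduction at $p$, and $\tau_p(\Cc_k)=0$ unless $p\equiv1\pmod\ell$.
\item We have $g_k\leq d\ell/2$, and $g_k\geq\ell/4$ if $g_k\neq0$. Moreover $g(\Cc)\leq d\ell^r$, and $g(\Cc)\geq\ell^r/5$ if $g(\Cc)\geq2$.
\item The $e_k$ are pairwise orthogonal idempotents fixed by $\dagger$. If $\kappa=\sum_kc_ke_k$ with $c_k\in\Q$, then
$$
u(\kappa)=\sum_kc_k^2g_k\,,\qquad\Tr(\kappa F_p^\dagger)=\sqrt p\,\sum_kc_k\tau_p(\Cc_k)\,.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Over $\Z[1/\Delta]$, the zeros of $f$ together with $\infty$ form a divisor of $\Pj^1$ that is \'etale over the base. Locally on $\Pj^1$, the group of radicands modulo $\ell$th powers therefore has a basis consisting of units and at most one local equation of this divisor. By the Jacobian criterion, the normalizations of $\Pj^1_{\Z[1/\Delta]}$ in $\Cc$ and $\Cc_k$ are smooth. If $p\not\equiv1\pmod\ell$, every element of $\F_p$ has a unique $\ell$th root, and so $\Cc_k(\F_p)\to\Pj^1(\F_p)$ is bijective. This gives $i)$.

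Let $b\leq d+1$ and $b_k\leq b$ be the numbers of branch points of $\Cc$ and $\Cc_k$. The Hurwitz formula gives
$$
2g_k=(\ell-1)(b_k-2)\,,\qquad2g(\Cc)-2=\ell^r\big(b(1-1/\ell)-2\big)\,.
$$
The last bracket is at least $2/5$ whenever it is positive, and $ii)$ follows.

Over $\Qbar$ we have $\Cc_k=\Cc/G_k$ for a subgroup $G_k$ of index $\ell$, and $e_k$ is the average of the elements of $G_k$. Hence $e_k^2=e_k=e_k^\dagger$. If $k\neq k'$, then $G_kG_{k'}=G$, so $e_ke_{k'}$ is the average of the elements of $G$. This vanishes because $\Cc/G=\Pj^1$. Finally, $\pi_k^*$ identifies the rational Tate module of $\Jac(\Cc_k)$ with the image of $e_k$. Thus $\Tr(e_k)=2g_k$ and $\Tr(e_kF_p^\dagger)=\Tr(F_pe_k)=\sqrt p\,\tau_p(\Cc_k)$.
\end{proof}

\subsection{Arithmetic intersections and volumes}\label{section: Arakelov}

General references are \cite{Zha95}, \cite{Mor14} and \cite{YZ21}. Let $X$ be a projective variety of dimension $n$ over $\Q$. An adelic line bundle $\ov L$ on $X$, with underlying bundle $L$, is \emph{semipositive} if it is a uniform limit of hermitian line bundles on integral models which are nef on the fibers, have semipositive curvature, and agree outside a fixed finite set of primes. It is \emph{nef} if moreover its height function $h_{\ov L}$ is nonnegative. The \emph{essential minimum} $e(\ov L)$ is the infimum of the real numbers $c$ such that $\{h_{\ov L}\leq c\}$ is Zariski dense. Intersection numbers of semipositive bundles and essential minima are compatible with uniform limits.

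We write $\ov L(c)$ for $\ov L$ with its archimedean metric multiplied by $e^{-c}$. Then
\begin{equation}\label{equation: shift}
e(\ov L(c))=e(\ov L)+c\,,\qquad\ov L(c)^{n+1}=\ov L^{n+1}+(n+1)\,c\,L^n\,.
\end{equation}
For a hermitian line bundle on a model, call an integral section \emph{small} if its supremum norm is at most $1$. The bundle is \emph{effective} if a positive multiple has a nonzero small section. Its \emph{volume} $\avol(\ov L)$ is the upper limit of $(n+1)!\,m^{-n-1}$ times the logarithm of the number of small sections of $m\ov L$. The volume is a birational invariant, and it does not decrease when an effective bundle is added. We will use the following facts.

\begin{enumerate}[({A}1)]
\item An intersection number of nef bundles is nonnegative. On a model, this remains true if one of the factors is only effective. If $\ov L$ is semipositive and $L$ is ample, then $\ov L(c)$ is nef for large $c$.
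\item (Projection formula.) If $\phi$ maps a surface onto a curve and $L$ has degree $\delta$ on its fibers, then $\ov L\cdot\phi^*\ov B_1\cdot\phi^*\ov B_2=\delta\,\ov B_1\cdot\ov B_2$.
\item (Hilbert-Samuel formula and Siu inequality; see \cite[Thm. 2.2]{Yua08}, \cite{Mor14}.) If $\ov A$ and $\ov B$ are nef hermitian line bundles, then $\avol(\ov A)=\ov A^{n+1}$ and $\avol(\ov A-\ov B)\geq\ov A^{n+1}-(n+1)\ov A^n\cdot\ov B$.
\item (Fujita approximation; \cite{Yua09}, \cite{Che10}.) If $\avol(\ov L)>0$ and $\delta>0$, then on a birational model $\ov L=\ov N+\ov E$, with $\ov N$ nef, $\ov E$ effective, and $\ov N^{n+1}\geq\avol(\ov L)-\delta$.
\item (Hodge index theorem; \cite{Fal84}, \cite{Hri85}.) Let $\ov D$ be an arithmetic divisor on a regular model of a curve over a number field $K$. If its generic fiber $D$ has degree $0$, then $\ov D^2\leq-2[K:\Q]\,\hat h(D)$.
\end{enumerate}

\begin{lemma}\label{lemma: counting}
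Let $\ov L$ be a hermitian line bundle on a model of $X$, with $L$ nef and $e(\ov L)\geq0$. Then
$$
\avol(\ov L)\leq(n+1)\,L^n\,e(\ov L)\,.
$$
\end{lemma}

\begin{proof}
If $s$ is a nonzero integral section of $m\ov L$, then $m\,h_{\ov L}\geq-\log\|s\|_{\sup}$ outside the divisor of $s$. Hence $\|s\|_{\sup}\geq\exp(-m\,e(\ov L))$. By packing balls, there are at most $\big(1+2\exp(m\,e(\ov L))\big)^{h^0(mL)}$ small sections. Since $L$ is nef, $h^0(mL)=L^nm^n/n!+o(m^n)$.
\end{proof}

With (A3) and a passage to the limit, this gives Zhang's inequality for a nef adelic line bundle on a curve:
\begin{equation}\label{equation: Zhang}
\ov L^2\leq2\deg(L)\,e(\ov L)\,.
\end{equation}

\subsection{Line bundles attached to an endomorphism}\label{section: bundles}

Let $Y$, $J$, $\xi$, $\kappa$ and $\eta$ be as in Theorem \ref{theorem: key}. Put $u:=u(\kappa)$ and $\iota(P):=P-\xi$. Let $\ov\Theta$ be $\Theta$ with its canonical adelic metric. It is nef and its height function is $\hat h$. By the theorem of the cube, $\varphi\mapsto\varphi^*\ov\Theta$ is a quadratic form on the group of morphisms from a given variety to $J$. It therefore extends to rational multiples of morphisms, such as $\iota$ and $\kappa\iota$.

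On $X:=Y\times Y$, set $\alpha:=\kappa\iota\circ\pr_1$ and $\beta:=\iota\circ\pr_2$, and define $\ov U$, $\ov V$ and $\ov Q$ by
\begin{equation}\label{equation: quadratic}
(a\alpha+b\beta)^*\ov\Theta=a^2u\,\ov U+ab\,\ov Q+b^2g\,\ov V\qquad(a,b\in\Q)\,.
\end{equation}
All the bundles (\ref{equation: quadratic}) are nef. We recall from the theory of correspondences (see \cite[Ch. VI]{Lan59}) that in any characteristic $\deg(\kappa\iota)^*\Theta=u(\kappa)$. Thus $\ov U$ and $\ov V$ are pulled back from bundles of degree $1$ on the two factors, whose essential minima are $\eta(\kappa)$ and $\eta(1)$. The same theory gives
\begin{equation}\label{equation: geometric}
U^2=V^2=0\,,\qquad U\cdot V=1\,,\qquad Q\cdot U=Q\cdot V=0\,,\qquad Q^2=-2u\,.
\end{equation}
For $\kappa=1$, the class $U+V-Q$ is numerically equivalent to the diagonal.

\begin{lemma}\label{lemma: arithmetic numbers}
Let $\ov R:=\ov Q/\sqrt{ug}$.
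\begin{enumerate}[i)]
\item We have $\ov U^3=\ov V^3=\ov U^2\cdot\ov Q=\ov V^2\cdot\ov Q=0$.
\item Every product of three factors taken from $\{\ov U,\ov V,\ov R\}$ has absolute value at most $12\eta$.
\item We have $\ov Q^2\cdot\ov U=-2u\,\ov U^2\cdot\ov V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $i)$ follows from (A2). Let $\ov S:=\ov U+\ov V$. By (A2) and (\ref{equation: Zhang}),
$$
\ov S^3=3\,\ov U^2\cdot\ov V+3\,\ov U\cdot\ov V^2\leq12\eta\,.
$$
The real combinations $\ov S\pm\ov R$ are limits of the bundles (\ref{equation: quadratic}), so they may be treated as nef in (A1). Each of $\ov U$, $\ov V$, $\ov R$ can thus be written as $\ov N'-\ov N''$ with $\ov N'$, $\ov N''$ and $\ov S-\ov N'-\ov N''$ nef. On expanding a triple product we see that its absolute value is at most $\ov S^3$, which proves $ii)$.

For $iii)$, let $\ov{\mathcal Q}$ be the bundle on $J\times Y$ defined like $\ov Q$, but with the projection to $J$ in place of $\alpha$. Let $\ov N$ be the Deligne pairing $\langle\ov{\mathcal Q},\ov{\mathcal Q}\rangle$ along $J\times Y\to J$. It is an adelic line bundle on $J$ whose formation commutes with base change, and it computes intersections of $\ov{\mathcal Q}^2$ with bundles coming from the base (see \cite[Ch. 4]{YZ21}). Since $([2]\times1)^*\ov{\mathcal Q}=2\ov{\mathcal Q}$, we have $[2]^*\ov N=4\ov N$. For any morphism $\varphi$ from a curve to $J$, the self-intersection formula for correspondences gives $\deg\varphi^*N=-2\deg\varphi^*\Theta$, as in (\ref{equation: geometric}). So $N+2\Theta$ is numerically trivial. As $[2]^*$ multiplies it both by $2$ and by $4$, it is trivial. The uniqueness of invariant metrics \cite[Thm. 2.2]{Zha95} now gives $\ov N=-2\ov\Theta$. Pulling back by $\kappa\iota$ and intersecting with $\ov U$, we obtain $iii)$.
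\end{proof}

\section{Graphs of Frobenius and Vojta's divisor}\label{section: graphs}

In this section we prove Theorem \ref{theorem: key}. We first bound an arithmetic self-intersection number from above, and then show that each prime with a large $\lambda_p(\kappa)$ makes it larger. The curves $\Cc_k$ play no role here.

\subsection{An upper bound for self-intersections}

For a semipositive $\ov L$, the next inequality is due to Zhang. We need it when $\ov L$ is semipositive only along the fibers of a map to a curve.

\begin{proposition}\label{proposition: volume}
Let $X=Y\times Y$, and let $\ov A$ and $\ov B$ be semipositive adelic line bundles on $X$ and $Y$, with $A$ and $B$ ample. Put $\ov L:=\ov A-\pr_1^*\ov B$. If $L$ is nef and $L^2>0$, then
$$
\ov L^3\leq3\,L^2\,e(\ov L)\,.
$$
\end{proposition}

\begin{proof}
By passing to the limit, we may assume that $\ov A$ and $\ov B$ are hermitian line bundles on models to which $\pr_1$ extends. By (\ref{equation: shift}), the assertion is unaffected by scaling the archimedean metrics, so we may assume that $\ov A$ and $\ov B$ are nef. We omit pullbacks from the notation. For $s\in[0,1]$, put
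$$
\ov M_s:=\ov A(c)-s\ov B\,.
$$
Since $M_s=L+(1-s)B$ satisfies $M_s^2\geq L^2>0$, we can fix $c$ so large that
$$
\ov M_s^3\geq1\quad\text{for all }s\in[0,1]\,,\qquad c\deg B\geq\ov B^2\,,\qquad e(\ov L)+c\geq0\,.
$$
We claim that if $s\in[0,1]$ and $\varepsilon>0$ are rational and $\avol(\ov M_s)>0$, then
\begin{equation}\label{equation: step}
\avol(\ov M_s-\varepsilon\ov B)\geq\avol(\ov M_s)-3\varepsilon\,\ov M_s^2\cdot\ov B\,.
\end{equation}
Indeed, write $\ov M_s=\ov N+\ov E$ as in (A4). Then
$$
\ov M_s^2\cdot\ov B-\ov N^2\cdot\ov B=\ov E\cdot(\ov N+\ov A)\cdot\ov B+\ov E\cdot\big(\ov\Oo(c)-s\ov B\big)\cdot\ov B\,.
$$
The first term is nonnegative by (A1). By (A2), the second is $c\deg B-s\ov B^2$ times the degree of the effective divisor $E$ on a general fiber, so it is nonnegative too. Hence (A3) gives
$$
\avol(\ov M_s-\varepsilon\ov B)\geq\avol(\ov N-\varepsilon\ov B)\geq\ov N^3-3\varepsilon\,\ov N^2\cdot\ov B\geq\avol(\ov M_s)-\delta-3\varepsilon\,\ov M_s^2\cdot\ov B\,,
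$$
and (\ref{equation: step}) follows as $\delta\to0$.

There is a constant $C$ such that $\ov M_{s+\varepsilon}^3\leq\ov M_s^3-3\varepsilon\,\ov M_s^2\cdot\ov B+C\varepsilon^2$ whenever $0\leq s\leq s+\varepsilon\leq1$. Let $m>C$ be a positive integer. We have $\avol(\ov M_0)=\ov M_0^3$ by (A3), and induction on $i$ using (\ref{equation: step}) shows that
$$
\avol(\ov M_{i/m})\geq\ov M_{i/m}^3-\frac{Ci}{m^2}>0\qquad(0\leq i\leq m)\,.
$$
Take $i=m$ and let $m\to\infty$. As $\ov M_1=\ov L(c)$, Lemma \ref{lemma: counting} yields
$$
\ov L^3+3cL^2=\ov M_1^3\leq\avol(\ov M_1)\leq3L^2\big(e(\ov L)+c\big)\,.
$$
The terms in $c$ cancel.
\end{proof}

\subsection{Vojta's divisor}

Keep the notation of \S\ref{section: bundles}. Let $n$ be a positive rational number such that
\begin{equation}\label{equation: nu}
\nu:=n\sqrt u\geq2g^{3/2}\,,
\end{equation}
and define
$$
\ov L:=2\nu^2\,\ov U+\ov V-n\,\ov Q\,.
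$$
By (\ref{equation: geometric}) we have $L^2=2\nu^2$. For $\kappa=1$, the next lemma is essentially due to Vojta \cite{Voj89} (see also \cite{Rab19}). It uses characteristic zero in an essential way.

\begin{lemma}\label{lemma: nef}
The line bundle $L$ is nef on $X$.
\end{lemma}

\begin{proof}
Clearly $L$ has positive degree on the fibers of both projections. Let $D$ be any other irreducible curve on $X_{\Qbar}$, and let $a:=D\cdot U\geq1$ and $b:=D\cdot V\geq1$ be its degrees over the two factors. The adjunction formula, and the Hurwitz formula for the second projection from the normalization of $D$, give
$$
D^2+(2g-2)(a+b)\geq(2g-2)b\,.
$$
The class $D':=D-bU-aV$ is orthogonal to $U$ and $V$, and $-D'^2=2ab-D^2\leq2a(b+g-1)$. By the Hodge index theorem on $X$,
$$
|nQ\cdot D|=|nQ\cdot D'|\leq2\nu\sqrt{a(b+g-1)}\leq\nu^2a+b+g-1\,.
$$
Therefore $L\cdot D=2\nu^2a+b-nQ\cdot D\geq\nu^2a-g+1>0$.
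\end{proof}

\begin{lemma}\label{lemma: budget}
We have $3L^2e(\ov L)-\ov L^3\leq66\,\eta\,\nu^4$.
\end{lemma}

\begin{proof}
For $\eta'>\eta$, the set of points at which $h_{\ov U}\leq\eta'$ and $h_{\ov V}\leq\eta'$ is a product of two infinite sets, and so it is Zariski dense. On it, $|h_{\ov Q}|\leq2\eta'\sqrt{ug}$ by the Cauchy-Schwarz inequality for $\hat h$. Thus
$$
e(\ov L)\leq\eta\,(2\nu^2+1+2\nu\sqrt g)\leq3\eta\,\nu^2\,.
$$
Since $n\ov Q=\nu\sqrt g\,\ov R$, part $i)$ of Lemma \ref{lemma: arithmetic numbers} gives
$$
\ov L^3=12\nu^4\,\ov U^2\ov V+6\nu^2n^2\,\ov Q^2\ov U+6\nu^2\,\ov U\,\ov V^2-12\nu^3g^{1/2}\,\ov U\,\ov V\,\ov R+3\nu^2g\,\ov R^2\ov V-\nu^3g^{3/2}\,\ov R^3\,.
$$
The first two terms cancel by part $iii)$, and the third is nonnegative. By part $ii)$ and (\ref{equation: nu}),
$$
\ov L^3\geq-12\eta\,\big(12\nu^3g^{1/2}+3\nu^2g+\nu^3g^{3/2}\big)\geq-48\,\eta\,\nu^4\,.
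$$
The lemma follows, because $3L^2e(\ov L)\leq18\,\eta\,\nu^4$.
\end{proof}

\subsection{Blowing up the graphs of Frobenius}

Let $p$ be a prime of good reduction. Over $\Z_p$, the surface $X$ has a smooth model with special fiber $X_p=Y_p\times Y_p$. The metrics of $\ov U$, $\ov V$, $\ov Q$ at $p$ are induced by line bundles on this model, pulled back from the abelian scheme extending $J$. We keep the letters $U$, $V$, $Q$, $L$ for their classes on $X_p$. Let $\Gamma_p\subseteq X_p$ be the image of $P\mapsto(P,\operatorname{Frob}_p(P))$.

\begin{lemma}\label{lemma: graph}
On $X_p$ we have
$$
L\cdot\Gamma_p=2\nu^2+p-\nu\sqrt p\,\lambda_p(\kappa)\,,\qquad\Gamma_p^2=-(2g-2)\,p\,,
$$
and the class $(2g^2+1)p\,U+\frac32V-\Gamma_p$ is nef.
\end{lemma}

\begin{proof}
We have $U\cdot\Gamma_p=1$ and $V\cdot\Gamma_p=p$. Also $\iota\circ\operatorname{Frob}_p=F_p\circ\iota$, whence
$$
Q\cdot\Gamma_p=u(\kappa+F_p)-u(\kappa)-u(F_p)=\Tr(\kappa F_p^\dagger)\,.
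$$
This gives the first formula. The second holds because the normal bundle of $\Gamma_p$ is the pullback of the tangent bundle of $Y_p$ by Frobenius. Finally, $\Gamma_p$ is the pullback of the diagonal by $\operatorname{Frob}_p\times1$. Pulling back (\ref{equation: quadratic}) by this map, with $\kappa=1$, $a=2g$ and $b=1$, we find that
$$
4g^3p\,U+2g\,(pU+V-\Gamma_p)+g\,V
$$
is nef. Now divide by $2g$.
\end{proof}

Let $E_p$ be the exceptional divisor of the blow-up of the smooth model along $\Gamma_p$. It is vertical, so it defines an adelic metric on the trivial bundle of $X$, with nonnegative height function. We denote this adelic line bundle by $\ov E_p$.

\begin{proposition}\label{proposition: blow up}
For every finite set $\mathcal S$ of primes of good reduction,
$$
\sum_{p\in\mathcal S}\big(-3\,L\cdot\Gamma_p-2p\big)\log p\leq66\,g^2\eta\,\nu^4\,.
$$
\end{proposition}

\begin{proof}
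Put $\ov L':=\ov L-\frac1g\sum_{p\in\mathcal S}\ov E_p$. We first check that Proposition \ref{proposition: volume} applies to $\ov L'$. By (\ref{equation: quadratic}), the bundle
$$
\ov N:=4g\nu^2\,\ov U-n\,\ov Q+\frac14\ov V=\frac1{4g}(\beta-4gn\,\alpha)^*\ov\Theta
$$
is nef. For a large integer $b$, write $\ov L'=\ov A-(4g\nu^2+b-2\nu^2)\,\ov U$, where
$$
\ov A:=\ov N+\ov T\,,\qquad\ov T:=b\,\ov U+\frac34\ov V-\frac1g\sum_{p\in\mathcal S}\ov E_p\,.
$$
Then $A$ is ample. By Tate's limiting argument, $\ov U$, $\ov V$ and $\ov N$ are limits of semipositive hermitian bundles on models that coincide with the smooth model at each $p\in\mathcal S$. Blow up the curves $\Gamma_p$ in these models. To see that $\ov A$ is semipositive, it is enough to show that $\ov T$ is nef on the new fiber above each $p\in\mathcal S$.

This fiber has two components. One is isomorphic to $X_p$, and the restriction of $\ov T$ to it is $bU+\frac34V-\frac1g\Gamma_p$. As $g\geq2$, this is nef for large $b$ by Lemma \ref{lemma: graph}. The other is the ruled surface $E_p\to\Gamma_p$. On it $-E_p$ is relatively ample, and $U$ and $V$ are pulled back from ample bundles on $\Gamma_p$. So the restriction of $\ov T$ is ample for large $b$.

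The underlying bundle of $\ov L'$ is $L$, which is nef by Lemma \ref{lemma: nef}. Hence Proposition \ref{proposition: volume} gives
\begin{equation}\label{equation: upper}
\ov L'^3\leq3L^2e(\ov L')\leq3L^2e(\ov L)\,.
\end{equation}

We now compute the left hand side. The normal bundle of $\Gamma_p$ in the smooth model is an extension of the trivial bundle by its normal bundle in $X_p$, so it has degree $\Gamma_p^2$. The usual formulas for the blow-up of a curve in a threefold read
$$
\ov L^2\cdot\ov E_p=0\,,\qquad\ov L\cdot\ov E_p^2=-(L\cdot\Gamma_p)\log p\,,\qquad\ov E_p^3=-\Gamma_p^2\,\log p\,.
$$
The $E_p$ are pairwise disjoint, and $\Gamma_p^2\geq-2gp$. Therefore
$$
\ov L'^3-\ov L^3=\sum_{p\in\mathcal S}\Big(-\frac{3\,L\cdot\Gamma_p}{g^2}+\frac{\Gamma_p^2}{g^3}\Big)\log p\geq\frac1{g^2}\sum_{p\in\mathcal S}\big(-3\,L\cdot\Gamma_p-2p\big)\log p\,.
$$
We conclude by (\ref{equation: upper}) and Lemma \ref{lemma: budget}.
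\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: key}]
Since we may replace $\kappa$ by $-\kappa$, it suffices to treat the set $\mathcal S$ of $p\in\mathcal P$ with $\lambda_p(\kappa)\geq\lambda$. The form $u$ is positive definite and $u(F_p)=gp$, so
\begin{equation}\label{equation: Weil}
|\lambda_p(\kappa)|\leq2\sqrt g\,.
\end{equation}
We may thus assume that $\lambda\leq2\sqrt g$. Choose $n\in\Q$ so that
$$
\frac{4\sqrt x}\lambda\leq\nu\leq\frac{5\sqrt x}\lambda\,.
$$
Then (\ref{equation: nu}) holds, because $x\geq g^4$. For $p\in\mathcal S$ we have $2\nu^2\leq x/2<p$ and $\nu\sqrt p\,\lambda_p(\kappa)\geq4p$. By Lemma \ref{lemma: graph}, it follows that $L\cdot\Gamma_p\leq-2p$, and so $-3\,L\cdot\Gamma_p-2p\geq2x$. Proposition \ref{proposition: blow up} now gives
$$
2x\sum_{p\in\mathcal S}\log p\leq66\cdot5^4\,\frac{g^2\eta\,x^2}{\lambda^4}\,.\qedhere
$$
\end{proof}

\section{Small points on Kummer covers}\label{section: small points}

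To apply Theorem \ref{theorem: key} to $\Cc$, we need infinitely many points whose images have small height on all the $\Cc_k$ at once. The points above the roots of unity have this property. This section does not depend on \S\ref{section: graphs}.

Let $Y$ be $\Cc$ or one of the $\Cc_k$, and assume that it has positive genus. Let $\pi\colon Y\to\Pj^1$ be the map given by $t$, let $m$ be its degree, and take $\xi:=\frac1m\pi^*\Oo(1)$.

\begin{proposition}\label{proposition: small points}
Let $P\in Y(\Qbar)$ lie above a root of unity $\zeta$ with $f(\zeta)\neq0$. Then $\hat h(P-\xi)\ll h$.
\end{proposition}

\begin{proof}
Let $K$ be a number field containing $\zeta$, $\mu_\ell$, and the $\ell$th roots of the $f_i(\zeta)$. The fiber above $\zeta$ consists of $m$ points $P=P_1,\dots,P_m$ of $Y(K)$. Define a new coordinate $z$ on $\Pj^1_K$ by
$$
t=\zeta+\rho z\,,\qquad\rho:=\ell^2f(\zeta)\in\Oo_K\,.
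$$
We show that the cover splits near $z=0$ at all places.

We have $f_i(t)=f_i(\zeta)\big(1+\ell^2z\,q_i(z)\big)$ with $q_i\in\Oo_K[z]$. Since $(1+\ell^2w)^{1/\ell}\in\Z[[w]]$, each $f_i(t)$ is an $\ell$th power in $\Oo_K[[z]]$. Let $\mathcal Y$ be the normalization in $Y_K$ of the projective line over $\Oo_K$ with coordinate $z$. As $\Oo_K[z]$ is excellent, the base change of $\mathcal Y$ to $\Oo_K[[z]]$ is normal. It is finite and generically split over the regular ring $\Oo_K[[z]]$, so it is a disjoint union of $m$ copies of $\Spec\Oo_K[[z]]$. Thus the closures of the $P_j$ in $\mathcal Y$ are pairwise disjoint, they lie in the regular locus, and their sum is the pullback of the divisor $Z:=\{z=0\}$. We replace $\mathcal Y$ by a desingularization that does not change the regular locus.

Put $R:=(4d\ell^2\|f_1\|\cdots\|f_r\|)^{-1}$ and fix an embedding of $K$ in $\C$. Since $|f_j(\zeta)|\leq\|f_j\|$ for all $j$, the condition $|z|\leq R$ implies, for every $i$, that
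$$
|t-\zeta|\leq\frac{|f_i(\zeta)|}{4d\,\|f_i\|}\leq\frac1{4d}\,,\qquad\text{and hence}\qquad|f_i(t)-f_i(\zeta)|\leq2d\,\|f_i\|\,|t-\zeta|\leq\frac{|f_i(\zeta)|}2\,.
$$
So the disc $|z|\leq R$ contains no branch point, and its preimage consists of $m$ disjoint discs, one around each $P_j$.

Fix once and for all a smooth radial function $\psi$ on $\C^*$ which vanishes for $|z|\geq1/2$ and equals $-\log|z|$ near $0$. Let $\ov Z$ be the divisor $Z$ with the metric in which its canonical section has norm $\exp(-\psi(z/R))$, at every archimedean place. Computing with the rational function $z$, whose divisor is $Z-\infty$, we get
$$
\ov Z^2=[K:\Q]\int_{\Pj^1(\C)}\big(\psi(z/R)+\log|z|\big)\,c_1(\ov Z)=[K:\Q]\,\big(\log R+O(1)\big)\,.
$$
Let $\ov P_j$ be the closure of $P_j$, with the pullback of this metric on the disc around $P_j$ and the trivial metric elsewhere. Then $\sum_j\ov P_j=\pi^*\ov Z$, and $\ov P_i\cdot\ov P_j=0$ for $i\neq j$. Hence $\ov P_j^2=\ov P_j\cdot\pi^*\ov Z=\ov Z^2$. The arithmetic divisor $\ov D:=\ov P_1-\frac1m\sum_j\ov P_j$ has generic fiber $P-\xi$, and $\ov D^2=(1-1/m)\,\ov Z^2$. By (A5),
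$$
\hat h(P-\xi)\leq\frac12\log\frac1R+O(1)\ll h\,.\qedhere
$$
\end{proof}

\begin{corollary}\label{corollary: eta}
Assume that $g(\Cc)\geq2$, and let $\kappa=\sum_kc_ke_k\neq0$ with $c_k\in\Q$. Then, on $\Cc$,
$$
g(\Cc)^2\max(\eta(\kappa),\eta(1))\ll d^2\ell^rh\,.
$$
\end{corollary}

\begin{proof}
Let $P\in\Cc(\Qbar)$ be as in Proposition \ref{proposition: small points}. There are infinitely many such points. The $e_k$ are orthogonal projections for the N\'eron-Tate pairing, and $\pi_k^*$ multiplies $\hat h$ by $\deg\pi_k=\ell^{r-1}$. Moreover $\pi_{k*}\xi$ is the class $\xi$ of $\Cc_k$. By Propositions \ref{proposition: small points} and \ref{proposition: decomposition},
$$
\hat h\big(\kappa(P-\xi)\big)=\ell^{1-r}\sum_{g_k\neq0}c_k^2\,\hat h\big(\pi_k(P)-\pi_{k*}\xi\big)\ll\ell^{1-r}h\sum_{g_k\neq0}c_k^2\ll\ell^{-r}h\,u(\kappa)\,.
$$
Likewise $\hat h(P-\xi)\ll h\ll\ell^{-r}h\,g(\Cc)$. Thus $\eta(\kappa)$ and $\eta(1)$ are $O(\ell^{-r}h)$, while $g(\Cc)\leq d\ell^r$.
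\end{proof}

\section{Bounding moments in the family}\label{section: moments}

We now combine \S\ref{section: graphs} and \S\ref{section: small points}. The only analytic input is the Brun-Titchmarsh inequality, in the form
\begin{equation}\label{equation: BT}
\sum_{p\leq y,\ p\equiv1\ (\mathrm{mod}\ \ell)}\log p\ll\frac y\ell\qquad(y\geq\ell^2)\,.
\end{equation}

\subsection{The large sieve inequality}

\begin{theorem}\label{theorem: large sieve}
For every $x\geq(d\ell^r)^5$ and all complex numbers $c_k$,
$$
\psum_{p\leq x}\Bigg|\sum_{k\in\Kk}c_k\,\tau_p(\Cc_k)\Bigg|^2\log p\ll\ell\,d^2\sqrt{hM}\;x\sum_{k\in\Kk}|c_k|^2\,.
$$
\end{theorem}

\begin{proof}
Separating real and imaginary parts and using continuity, we may assume that the $c_k$ are rational. Let $\kappa:=\sum_kc_ke_k$, which we may assume to be nonzero, and write $\lambda_p:=\lambda_p(\kappa)$. By Proposition \ref{proposition: decomposition}, the inner sum is $\sqrt{u(\kappa)}\,\lambda_p$, and $u(\kappa)\leq d\ell\sum_kc_k^2$. Put $W:=d^2\ell^rh$, so that $W/\ell\geq\log2$. Since $\ell^{r-1}\leq M$, it is enough to prove that
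\begin{equation}\label{equation: second moment}
\psum_{p\leq x}\lambda_p^2\log p\ll x\sqrt{W/\ell}\,.
\end{equation}
If $g(\Cc)\leq1$, this follows from the Weil bound (\ref{equation: Weil}). Suppose that $g(\Cc)\geq2$, and let $y\geq x_0:=(d\ell^r)^4$. Then $y\geq g(\Cc)^4$ and $y\geq\ell^2$. For every $\lambda>0$ we have
$$
\psum_{y/2<p\leq y,\ |\lambda_p|\geq\lambda}\log p\ll y\,\min\Big(\frac1\ell,\frac W{\lambda^4}\Big)\,.
$$
Indeed, the first bound is (\ref{equation: BT}), because $\lambda_p=0$ unless $p\equiv1\pmod\ell$. The second follows from Theorem \ref{theorem: key} and Corollary \ref{corollary: eta} if $\lambda\geq10$, and from the first if $\lambda<10$. Integrating against $2\lambda\,d\lambda$, we obtain
$$
\psum_{y/2<p\leq y}\lambda_p^2\log p\ll y\sqrt{W/\ell}\,.
$$
Sum this over the values $y=x/2^i$ that are at least $x_0$. The remaining primes are smaller than $x_0$, and by (\ref{equation: Weil}) they contribute $O(g(\Cc)x_0)=O(x)$. This proves (\ref{equation: second moment}).
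\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Theorem \ref{theorem: large sieve} bounds the operator norm of the matrix $\big(\tau_p(\Cc_k)\sqrt{\log p}\big)_{p,k}$, whose rows vanish unless $p\equiv1\pmod\ell$. The transposed matrix has the same norm. Hence
$$
\sum_{k\in\Kk}\Bigg|\psum_{p\leq x}\gamma_p\,\tau_p(\Cc_k)\log p\Bigg|^2\ll\ell\,d^2\sqrt{hM}\;x\sum_{p\leq x,\ p\equiv1\ (\mathrm{mod}\ \ell)}|\gamma_p|^2\log p\,.
$$
By (\ref{equation: BT}), the right hand side is $O(d^2\sqrt{hM}\,x^2)$.
\end{proof}

The generalized Sato-Tate Conjecture predicts that the traces of two curves are orthogonal when their Jacobians have no common factor. In the family this holds approximately.

\begin{corollary}\label{corollary: orthogonality}
For every $x\geq(d\ell^r)^5$,
$$
\frac1{M^2}\sum_{k,k'\in\Kk}\Bigg|\frac1x\psum_{p\leq x}\tau_p(\Cc_k)\,\tau_p(\Cc_{k'})\log p\Bigg|^2\ll\ell^2d^4\Big(\frac hM\Big)^{1/2}\,.
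$$
\end{corollary}

\begin{proof}
The inner means form a positive semidefinite matrix. Its largest eigenvalue is $O(\ell d^2\sqrt{hM})$ by Theorem \ref{theorem: large sieve}. Its trace is $O(\ell d^2M)$, by (\ref{equation: BT}) and the bound $|\tau_p(\Cc_k)|\leq d\ell$. The sum of the squares of its entries is at most the product of these two numbers.
\end{proof}

\subsection{Statements for individual curves}

In the next two results the exceptional set does not depend on $x$. For $\theta\in\R$, write
$$
m_{k,\theta}(x):=\frac1x\psum_{p\leq x}p^{-i\theta}\,\tau_p(\Cc_k)\log p\,.
$$
By Theorem \ref{theorem: main}, for all large $x$ we have
\begin{equation}\label{equation: means}
\sum_{k\in\Kk}|m_{k,\theta}(x)|^2\ll d^2\sqrt{hM}\,.
\end{equation}

\begin{corollary}\label{corollary: density}
Let $0<\delta<1$. For all but $O(\delta^{-3}d^2\sqrt{hM})$ of the $M$ values of $k$, the set of $x\geq1$ such that $|m_{k,0}(x)|\leq\delta$ has upper logarithmic density at least $1-\delta$.
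\end{corollary}

\begin{proof}
If $k$ is an exception, then
$$
\frac1{\log T}\int_1^T|m_{k,0}(x)|^2\,\frac{dx}x\geq\delta^3
$$
for all large $T$. Sum over the exceptions and compare with (\ref{equation: means}).
\end{proof}

The $L$-function $L(\Cc_k,s)$ of the Jacobian of $\Cc_k$ is defined by its Euler product for $\Re(s)>3/2$.

\begin{corollary}\label{corollary: zeros}
Let $s_0=3/2+i\theta$ with $\theta\in\R$. Then
$$
\limsup_{\varepsilon\to0^+}\ \sum_{k\in\Kk}\Big|\varepsilon\,\frac{L'}L(\Cc_k,s_0+\varepsilon)\Big|^2\ll d^2\sqrt{hM}\,.
$$
In particular, the number of $k$ for which $L(\Cc_k,s)$ continues meromorphically to a neighborhood of $s_0$ and has a zero or a pole at $s_0$ is $O(d^2\sqrt{hM})$.
\end{corollary}

\begin{proof}
The higher prime powers and the divisors of $\Delta$ make a bounded contribution to the logarithmic derivative as $\varepsilon\to0^+$. By partial summation,
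$$
-\varepsilon\,\frac{L'}L(\Cc_k,s_0+\varepsilon)=(1+\varepsilon)\int_1^\infty m_{k,\theta}(x)\,\frac{\varepsilon\,dx}{x^{1+\varepsilon}}+o(1)\,.
$$
The measure $\varepsilon x^{-1-\varepsilon}dx$ has total mass $1$, and the mass of any bounded interval tends to $0$ with $\varepsilon$. The first assertion therefore follows from the Cauchy-Schwarz inequality and (\ref{equation: means}). If $L(\Cc_k,s)$ is meromorphic at $s_0$, the corresponding term of the sum tends to the square of its order there, which gives the second.
\end{proof}

\section{Examples}\label{section: examples}

\subsection{Hyperelliptic curves}

Here $\ell=2$ is fixed and $r$ grows.

\begin{proof}[Proof of Theorem \ref{theorem: hyperelliptic}]
Let $r:=4g+2$, and let $S\subseteq\{1,\dots,H\}$ have $r$ elements. Apply Theorem \ref{theorem: main} with $\ell=2$ to the polynomials $t-a$ for $a\in S$, taking $\gamma_p=0$ for $p\leq H$. No prime factor of $\Delta$ exceeds $H$. We have $d=r$, $M=2^r-1$, $h\ll r\log H$, and $(r2^r)^5\leq2^{30g+15}$. The curves $\Cc_k$ are the $Y_I$ with $\emptyset\neq I\subseteq S$, and among them $\binom r{r/2}\gg2^r/\sqrt r$ have $|I|=2g+1$. The mean square over these $I$ is thus
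$$
\ll\sqrt r\cdot r^2\Big(\frac{r\log H}{2^r}\Big)^{1/2}\ll\frac{g^3\sqrt{\log H}}{4^g}\,.
$$
Now average over $S$. Every $I\in\mathcal I$ is contained in the same number of sets $S$.
\end{proof}

\subsection{Covers branched at three or four points}

Here $r$ is fixed and $\ell$ grows. In both examples the Weil bound would give only $O(1)$.

For $f_1=t$ and $f_2=t+1$, the curve $\Cc$ is the Fermat curve of exponent $\ell$. Apart from three curves of genus $0$, the $\Cc_k$ are the quotients studied in \cite{FGL16}. Theorem \ref{theorem: main} gives
$$
\frac1{\ell+1}\sum_{k\in\Kk}\Bigg|\frac1x\psum_{p\leq x}\tau_p(\Cc_k)\log p\Bigg|^2\ll\Big(\frac{\log\ell}\ell\Big)^{1/2}\qquad(x\geq32\,\ell^{10})\,.
$$
For fixed $\ell$, Hecke's theorem shows that each mean tends to $0$. However, the estimates deduced from the classical zero-free region require $x$ to exceed a power of the discriminant $\ell^{\ell-2}$ of $\Q(\zeta_\ell)$, whereas the range above is polynomial in $\ell$.

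Finally, let $a/b\in\Q\setminus\{0,1\}$ be in lowest terms, put $H:=\max(|a|,|b|)$, and consider the hypergeometric curves
$$
\Cc_k\colon v^\ell=t^{k_1}(t-1)^{k_2}(bt-a)^{k_3}\,.
$$
All but $O(\ell)$ of these $\ell^2+\ell+1$ curves have genus $\ell-1$, and in general their Jacobians do not have complex multiplication. For each individual value of $a/b$ we obtain
$$
\frac1{\ell^2+\ell+1}\sum_{k\in\Kk}\Bigg|\frac1x\psum_{p\leq x}\tau_p(\Cc_k)\log p\Bigg|^2\ll\frac{\sqrt{\log(\ell H)}}\ell\qquad(x\geq243\,\ell^{15})\,.
$$

\end{document}
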